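# Poisson-Ore atlases and total positivity on Poisson homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected complex semisimple group with its standard Poisson structure and maximal torus $T$. Lu and Yu constructed Poisson-Ore atlases for the quotient Poisson structures on two families of spaces $G/Q$ with $Q$ solvable. We construct such an atlas on every Poisson homogeneous space whose Drinfeld Lagrangian subalgebra has an *adapted* parabolic subalgebra. This covers all quotients by connected coisotropic subgroups normalized by $T$, for which the coordinates are also positive in Lusztig's sense. It also covers all homogeneous Poisson structures with toral stabilizer, including the Belavin-Drinfeld ones on $G$. When $Q$ is connected of maximal rank, we prove that a homogeneous Poisson structure on $G/Q$ has a $T$-Poisson-Ore atlas if and only if the reductive part of $Q$ is a Levi subgroup of $G$. The complex $4$-sphere has no Poisson-Ore atlas at all.

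## 1. Introduction and the main results

### 1.1. Introduction

Let $G$ be a connected, simply connected complex semisimple group, and let $\pi_{\rm st}$ be the standard multiplicative Poisson structure defined by a maximal torus $T$ and a Borel subgroup $B=TN$. The Poisson homogeneous spaces of $(G,\pi_{\rm st})$ include partial flag varieties, conjugacy classes, and $G$ itself with the brackets coming from Belavin-Drinfeld $r$-matrices. Drinfeld [D] described them by Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$, which Karolinsky [K] classified.

Symmetric Poisson CGL extensions are polynomial Poisson algebras with a triangular bracket, from which Goodearl and Yakimov [GY] construct cluster algebras. Lu and Yu [LY] call a Poisson variety *Poisson-Ore* if it is covered by charts of this kind, possibly localized (see §4). Their Theorem B says that the projection of $\pi_{\rm st}$ to $G/Q$ has this property when
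$$Q=B(v)=B\cap vBv^{-1}\qquad\text{or}\qquad Q=N(v)=N\cap vNv^{-1},$$
with $v$ in the Weyl group. Their Theorem A says that the coordinates are positive. In this paper we allow both the subgroup $Q$ and the homogeneous Poisson structure to vary.

Some of our spaces have been studied from related points of view. Atlases modelling $G/P$, as a stratified space, on Kac-Moody flag varieties were given by He, Knutson and Lu (unpublished; see [BH]), Galashin, Karp and Lam [GKL], and Bao and He [BH]. The atlas in [GKL] was built for applications to total positivity. Rational Poisson maps to simpler models were found by Evens and Lu [EL2] for Steinberg fibers, and by Gekhtman, Shapiro and Vainshtein [GSV] and Liu and Voloshyn [LV] for Belavin-Drinfeld brackets. Such a map describes a dense open subset, whereas we need a chart through every point. The quantum counterparts of the coisotropic subgroups containing $T$ were classified by Heckenberger and Kolb [HK].

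### 1.2. Statements of the main results

**Notation 1.1.** Fix a pinning of $G$, with opposite Borel subgroup $B^-=TN^-$, roots $\Phi\supset\Phi^+$, simple roots $\Gamma$, and one-parameter subgroups $x_{\pm\alpha}$ for $\alpha\in\Gamma$. Put $\bar s_\alpha=x_\alpha(-1)x_{-\alpha}(1)x_\alpha(-1)$, and lift each $w$ in the Weyl group $W$ to $\bar w$ using a reduced word. Lie algebras are denoted by Gothic letters, with $\mathfrak h=\operatorname{Lie}T$. We write $\Phi_H$ for the roots of a subgroup $H$ normalized by $T$. A subscript $\Delta$ denotes a diagonal. All subgroups are algebraic.

Let $\langle\,,\rangle$ be a positive multiple of the Killing form on each simple factor. Use it to identify $\mathfrak g^*=\mathfrak g$ and $\mathfrak h^*=\mathfrak h$. Let $\Omega$ and $\Omega_0$ be the Casimir tensors of $\mathfrak g$ and $\mathfrak h$, and choose root vectors with $\langle E_\beta,E_{-\beta}\rangle=1$. With $a\wedge b=a\otimes b-b\otimes a$, put
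$$\Lambda=\sum_{\beta\in\Phi^+}E_{-\beta}\wedge E_\beta,\qquad r=\Omega+\Lambda=\Omega_0+2\sum_{\beta\in\Phi^+}E_{-\beta}\otimes E_\beta,\qquad \pi_{\rm st}=\Lambda^L-\Lambda^R .$$
Then $\Lambda(\xi,\eta)=\langle R\xi,\eta\rangle$, where $R$ is $1,0,-1$ on $\mathfrak n,\mathfrak h,\mathfrak n^-$.

For a function $f$ on a $G$-variety and $b\in\mathfrak g$, write $(bf)(x)=\frac{d}{d\varepsilon}\big|_0f(e^{\varepsilon b}x)=\langle b,\nabla f(x)\rangle$ and $(a\otimes b)(f,g)=(af)(bg)$. We say that $f$ has weight $\chi$ if $f(tx)=t^\chi f(x)$ for $t\in T$. ◇

Throughout, $(X,\pi)$ is a Poisson homogeneous space of $(G,\pi_{\rm st})$, and $x_0\in X$ is a base point with **connected** stabilizer $Q$. That the action is Poisson means that
$$\{f,g\}=\sigma(f,g)-\Lambda(f,g)\tag{1.1}$$
for a $G$-invariant bivector field $\sigma$. In particular $T$ preserves $\pi$. Identify $T_x^*X=\mathfrak g_x^\perp$. By [D],
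$$\mathfrak l_x=\{(a+\xi,\,a-\xi):\ \xi\in\mathfrak g_x^\perp,\ \ \sigma_x(\xi,\eta)=\langle a,\eta\rangle\text{ for all }\eta\in\mathfrak g_x^\perp\}\tag{1.2}$$
is a subalgebra of $\mathfrak g\oplus\mathfrak g$, Lagrangian for the form $\langle\!\langle(x_1,x_2),(y_1,y_2)\rangle\!\rangle=\frac12(\langle x_1,y_1\rangle-\langle x_2,y_2\rangle)$. One has $\mathfrak l_{gx}=\operatorname{Ad}_{(g,g)}\mathfrak l_x$. Put $\mathfrak l=\mathfrak l_{x_0}$, so that $\mathfrak l\cap\mathfrak g_\Delta=\mathfrak q_\Delta$.

**Definition 1.2.** A parabolic subgroup $P$, with unipotent radical $U$, is *adapted* to $(X,\pi,x_0)$ if

- (A1) $\mathfrak q\subset\mathfrak p$, and $\mathfrak q$ maps onto the semisimple quotient of $\mathfrak p$;
- (A2) $\mathfrak k=\mathfrak l\cap(\mathfrak u\oplus\mathfrak u)$ maps onto $\mathfrak u$ under both $(x_1,x_2)\mapsto x_1$ and $(x_1,x_2)\mapsto x_1-x_2$. ◇

**Theorem A.** *If there is an adapted parabolic subgroup $P$, then $(X,\pi)$ is a $T$-Poisson-Ore variety. When $x_0$ is chosen so that $P\supset B$, the charts are the sets $wB^-P/Q$, $w\in W$. An adapted parabolic subgroup exists in each of the following cases:*

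1. *$Q$ is a torus, possibly trivial, and $\pi$ is any homogeneous Poisson structure;*
2. *$Q$ is a coisotropic subgroup that is normalized by $T$ or contained in $B$, and $\pi$ is the projection of $\pi_{\rm st}$.*

Case 2 contains the spaces of [LY] and all $G/P$. Case 1 contains the structures $\Lambda_{\rm BD}^L-\Lambda^R$ on $G$, for every Belavin-Drinfeld $r$-matrix $\Omega+\Lambda_{\rm BD}$. Proposition 2.1 gives a more general existence criterion. By [LY, §4.3], all our coordinates have complete Hamiltonian flows in their charts.

If $T$ normalizes $Q$, then $T\times T$ acts on $G/Q$ by left and right translations. Put $\Phi_Q^{\rm red}=\Phi_Q\cap(-\Phi_Q)$. In this setting, which contains that of [LY], we determine exactly when an equivariant atlas exists.

**Theorem B.** *Suppose that $T$ normalizes $Q$ and that $\pi$ is invariant under right translations by $T$. Then $(G/Q,\pi)$ is a $(T\times T)$-Poisson-Ore variety if and only if*
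$$\Phi\cap\mathbb Q\,\Phi_Q^{\rm red}=\Phi_Q^{\rm red}.\tag{L}$$
*In particular, if $Q\supset T$, then an arbitrary homogeneous Poisson structure on $G/Q$ has a $T$-Poisson-Ore atlas if and only if the reductive part of $Q$ is a Levi subgroup of $G$.*

Here a Levi subgroup means a Levi factor of a parabolic subgroup. Condition (L) always holds in type $A$.

A conjugacy class in $G$ carries the homogeneous Poisson structure for which $\mathfrak l_x$ is the graph of $\operatorname{Ad}_x$ [K, EL2]. For semisimple classes the obstruction does not depend on equivariance.

**Theorem C.** *The conjugacy class of a semisimple element $s\in G$ is a Poisson-Ore variety for some torus, the trivial torus being allowed, if and only if $Z_G(s)$ is a Levi subgroup.*

Finally, let $\operatorname{Pos}(G)\subset\mathbb C(G)$ be the semifield of functions that are subtraction-free in Lusztig's parameters on $G$.

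**Theorem D.** *Let $Q$ be a coisotropic subgroup normalized by $T$, let $\pi$ be the projection of $\pi_{\rm st}$, and choose the base point as in Lemma 2.3. Then every coordinate of the atlas pulls back under $g\mapsto gx_0$ to an element of $\operatorname{Pos}(G)$.*

We do not classify the Poisson-Ore varieties among all Poisson homogeneous spaces. For example, the case of nontrivial unipotent conjugacy classes is not decided here.

### 1.3. Outline of the proofs and organization of the paper

In §2 we write each chart as a product of three Bruhat cells and a torus. Two of the cells come from the splitting of a shifted big cell due to Kazhdan and Lusztig [KL, Lemma A.4], as in [KWY, LY]. The third comes from the fiber of $X\to G/P$.

In [LY] the brackets between the two halves of a chart are log-canonical, and this fails in our generality. Instead, (A2) gives the fiber two commuting actions of $U$. These, together with the two nilpotent halves of the Levi factor, are triangular in opposite directions. Placing the fiber between the other two cells then puts every extra term in the interval required by the CGL condition.

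Theorem D is proved in §3. After recalling CGL extensions in §4, we prove Theorem A in §5. In §6 we obtain the obstruction in Theorems B and C by restricting a chart to the fixed locus of a subtorus.

## 2. Construction of the atlas

### 2.1. Existence of adapted parabolic subgroups

For a parabolic subalgebra $\mathfrak p$ with nilradical $\mathfrak u$, write $\mathfrak p/\mathfrak u=\mathfrak p^{ss}\oplus\mathfrak p^{ab}$ for the decomposition into semisimple part and center. By [K, Proposition 3.1] (see also [EL1, §2]), $\mathfrak l$ has a unique presentation
$$\mathfrak l=\{(x_1,x_2)\in\mathfrak p_1\oplus\mathfrak p_2:\ \theta(x_1^{ss})=x_2^{ss},\ (x_1^{ab},x_2^{ab})\in V\}.\tag{2.1}$$
Here $\mathfrak p_1,\mathfrak p_2$ are parabolic with nilradicals $\mathfrak u_1,\mathfrak u_2$, the map $\theta:\mathfrak p_1^{ss}\to\mathfrak p_2^{ss}$ is an isometric isomorphism, and $V\subset\mathfrak p_1^{ab}\oplus\mathfrak p_2^{ab}$ is Lagrangian.

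For any parabolic $\mathfrak p$, the image of $\mathfrak p\cap\mathfrak p_2$ in $\mathfrak p_2^{ss}$ is parabolic, and its nilradical is the image of $\mathfrak u\cap\mathfrak p_2$. Let $\theta^*\mathfrak p\subset\mathfrak p_1$ be the parabolic subalgebra corresponding to this image under $\theta$. Nilpotent elements have zero central component, so
$$\text{for each $x_1$ in the nilradical of $\theta^*\mathfrak p$ there is $x_2\in\mathfrak u$ with $(x_1,x_2)\in\mathfrak l$.}\tag{2.2}$$

We use a form of the Bédard-Lusztig iteration; compare the reduction to twisted conjugacy classes in [LYa]. Since $\theta^*$ preserves inclusions, the parabolics $(\theta^*)^i\mathfrak g$ decrease to a limit $\mathfrak p_\infty=\theta^*\mathfrak p_\infty$. Let $\mathfrak u_\infty$ be its nilradical and put $\mathfrak c=\mathfrak p_\infty^{ss}$.

The map $\theta$ identifies $\mathfrak c$ with the semisimple quotient of $\mathfrak p_\infty\cap\mathfrak p_2$. The projection $\mathfrak p_\infty\cap\mathfrak p_2\to\mathfrak c$ has solvable kernel, so it is onto by dimension. Thus the image of $\mathfrak l\cap(\mathfrak p_\infty\oplus\mathfrak p_\infty)$ in $\mathfrak c\oplus\mathfrak c$ is the graph of an automorphism $\vartheta$ of $\mathfrak c$.

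**Proposition 2.1.** *Suppose that $\vartheta$ preserves a parabolic subalgebra $\bar{\mathfrak p}\subset\mathfrak c$, induces the identity on $\bar{\mathfrak p}^{ss}$, and fixes no nonzero vector of the nilradical $\bar{\mathfrak u}$. Then the preimage $\mathfrak p\subset\mathfrak p_\infty$ of $\bar{\mathfrak p}$ is adapted. Such a $\bar{\mathfrak p}$ exists if $Q$ is a torus.*

*Proof.* By (2.2), each $x\in\mathfrak u_\infty$ begins a chain $x=y_0,y_1,\dots,y_m=0$ in $\mathfrak u_\infty$ with $(y_i,y_{i+1})\in\mathfrak l$. The sum of these pairs has difference $x$. Hence both maps in (A2) send $\mathfrak k_\infty=\mathfrak l\cap(\mathfrak u_\infty\oplus\mathfrak u_\infty)$ onto $\mathfrak u_\infty$.

Put $\mathfrak d=[\mathfrak p_\infty,\mathfrak p_\infty]$, so that $\mathfrak d/\mathfrak u_\infty=\mathfrak c$. As $\mathfrak c$ is perfect, each $(x,\vartheta x)$ lifts to $\mathfrak l\cap(\mathfrak d\oplus\mathfrak d)$. For $x\in\bar{\mathfrak u}$ the lift lies in $\mathfrak k$. Since $1-\vartheta$ is invertible on $\bar{\mathfrak u}$, (A2) follows. By (1.2), (A2) gives $\mathfrak u\subset\mathfrak q^\perp$, that is, $\mathfrak q\subset\mathfrak p$. For $x\in[\bar{\mathfrak p},\bar{\mathfrak p}]$ the lift has difference in $\mathfrak u$, so subtracting an element of $\mathfrak k$ makes it diagonal. This proves (A1).

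The same correction, using $\mathfrak k_\infty$, shows that every $\vartheta$-fixed vector is the image of an element of $\mathfrak q$. If $Q$ is a torus, the fixed vectors are therefore semisimple. We may then take for $\bar{\mathfrak p}$ a $\vartheta$-stable Borel subalgebra, which exists by [St, Theorem 7.2]. ∎

If $\pi$ is the projection of $\pi_{\rm st}$, then $\pi(x_0)=0$, and (1.2) gives
$$((R+1)\xi,\,(R-1)\xi)\in\mathfrak l\qquad\text{for all }\xi\in\mathfrak q^\perp.\tag{2.3}$$
If also $Q\subset B$, then $\mathfrak n\oplus0\subset\mathfrak l$, so $B$ is adapted.

### 2.2. A normal form

Let $P$ be adapted, and let $K=\exp\mathfrak k\subset U\times U$. The group $K$ normalizes $\mathfrak l$. Orbits of unipotent groups on affine varieties are closed, so (A2) implies
$$U_\Delta K=U\times U=(1\times U)K.\tag{2.4}$$

**Lemma 2.2.** *After moving the base point and conjugating $P$ accordingly, the following hold.*

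1. *$B\subset P\subset P_1$ and $T\subset P_2$. The Levi factors $M,M_1,M_2$ containing $T$ satisfy $M\subset M_1\cap M_2$.*
2. *Write $\Phi_i=\Phi_{M_i}$. There is an isomorphism of root systems $\gamma:\Phi_1\to\Phi_2$ with $\theta E_\beta\in\mathfrak g_{\gamma\beta}$ and $\gamma(\Phi_1\cap\Phi_U)=\Phi_2\cap\Phi_U$. Moreover, $\theta$ is the identity on $[\mathfrak m,\mathfrak m]$.*

*Proof.* By (A2), $\mathfrak u$ lies in the nilradical of $\theta^*\mathfrak p$, so $\theta^*\mathfrak p\subset\mathfrak p$. Also $\mathfrak q\subset\theta^*\mathfrak p$, so (A1) forces $\mathfrak p=\theta^*\mathfrak p\subset\mathfrak p_1$. Conjugate so that $B\subset P$ and $T\subset P\cap P_2$. As $\mathfrak q\subset\mathfrak p\cap\mathfrak p_2$, (A1) gives $M\subset M_2$.

Write $\mathfrak m_i'=[\mathfrak m_i,\mathfrak m_i]$. Then $\theta$ maps $\mathfrak p\cap\mathfrak m_1'$ onto $\mathfrak p\cap\mathfrak m_2'$. By conjugacy of Levi factors, there is $u\in U\cap M_1$ such that $\theta\operatorname{Ad}_u^{-1}$ maps $\mathfrak m\cap\mathfrak m_1'$ onto $\mathfrak m\cap\mathfrak m_2'$. By (2.4), $\operatorname{Ad}_{(u,1)}\mathfrak l=\mathfrak l_{nx_0}$ for some $n\in U$. Moving to $nx_0$ keeps $P,P_1,P_2$ and replaces $\theta$ by $\theta\operatorname{Ad}_u^{-1}$.

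Now $\theta$ preserves $[\mathfrak m,\mathfrak m]$, and is the identity there by (A1). It also matches the centers of the two Levi factors. So it matches the Cartan subalgebras and permutes root spaces as stated. ∎

In this normal form,
$$\mathfrak l=(\mathfrak u_1\oplus\mathfrak u_2)+\sum_{\beta\in\Phi_1}\mathbb C\,(E_\beta,\theta E_\beta)+\mathfrak l_0,\tag{2.5}$$
where $\mathfrak l_0\subset\mathfrak h\oplus\mathfrak h$ is Lagrangian, and $\beta(a_1)=(\gamma\beta)(a_2)$ for $(a_1,a_2)\in\mathfrak l_0$ and $\beta\in\Phi_1$. Thus $\mathfrak l$ is compatible with the decomposition $\mathfrak g=\mathfrak u^-\oplus\mathfrak m\oplus\mathfrak u$. Consequently $Q=M_Q\ltimes(Q\cap U)$, where $M_Q=Q\cap M$ is connected and contains $[M,M]$. Put
$$Z=M/M_Q=T/(T\cap Q).$$
The group $T\cap Q$ is a maximal torus of $M_Q$, and $\gamma\beta-\beta$ vanishes on its Lie algebra. So $\gamma\beta-\beta$ is a character of the torus $Z$ for each $\beta\in\Phi_1$.

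**Lemma 2.3.** *Under the hypotheses of Theorem B, $P_1$ and $P_2$ contain $T$, their Levi factors have the same root system $\Phi_1$, and there is $s\in T$ such that*
$$\theta E_\beta=s^\beta E_\beta\quad(\beta\in\Phi_1),\qquad \Phi_Q=\{\beta\in\Phi_1:s^\beta=1\}\sqcup(\Phi_{U_1}\cap\Phi_{U_2}).$$
*If (L) holds, there is an adapted $P$, and the normal form is reached, with $\gamma=\mathrm{id}$, by moving $x_0$ by an element of $N_G(T)$. If $\pi$ is the projection of $\pi_{\rm st}$, then (L) holds and $P=P_1$.*

*Proof.* The group $T_\Delta$ normalizes $\mathfrak l$. By uniqueness in (2.1), $T$ normalizes $\mathfrak p_1$ and $\mathfrak p_2$, and $\theta$ is $T$-equivariant. This gives the first assertion, and shows that $\Phi_Q^{\rm red}=\{\beta\in\Phi_1:s^\beta=1\}$.

If (L) holds, choose $P$ with $T\subset P\subset P_1$ and $\Phi_M=\Phi_Q^{\rm red}$. Then (A1) is clear. The algebra $\mathfrak k$ contains $\mathfrak u_1\oplus0$ and the vectors $(E_\beta,s^\beta E_\beta)$ for $\beta\in\Phi_1\cap\Phi_U$, where $s^\beta\ne1$. This gives (A2). An element of $N_G(T)$ makes $P$ standard.

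Suppose $\pi$ is the projection of $\pi_{\rm st}$. A positive $\beta\in\Phi_1$ with $s^\beta\neq1$ would have $E_\beta\in\mathfrak q^\perp$. Then $(E_\beta,0)\in\mathfrak l$ by (2.3), contradicting (2.1). So $\Phi_Q^{\rm red}=\Phi_1$. ∎

This proves the existence statements in Theorem A. Until the end of §5, we fix an adapted $P$ in normal form.

### 2.3. Bott-Samelson coordinates on Bruhat cells

For $u\in W$ put $N_u=N\cap\bar uN^-\bar u^{-1}$ and $C_u=N_u\bar u$. For $\alpha\in\Gamma$ put $g_\alpha(z)=x_\alpha(z)\bar s_\alpha=\bar s_\alpha x_{-\alpha}(-z)$. A reduced word $\mathbf u=(s_{\alpha_1},\dots,s_{\alpha_l})$ gives an isomorphism
$$g_{\mathbf u}:\mathbb C^l\to C_u,\qquad g_{\mathbf u}(z)=g_{\alpha_1}(z_1)\cdots g_{\alpha_l}(z_l);$$
see [LY, §2.1]. The $z_j$ are the *Bott-Samelson coordinates*. The identifications
$$\mathcal O^u:=B\bar uB/B\ \cong\ C_u\ \cong\ N^-\backslash N^-\bar uN^-$$
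give $C_u$ a left action of $B$ and a right action of $N^-$. The weight of $z_j$ is the root $s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$.

Call a derivation of $\mathbb C[z_1,\dots,z_l]$ *backward* if it sends each $z_j$ into $\mathbb C[z_1,\dots,z_{j-1}]$. Call it *forward* if it sends each $z_j$ into $\mathbb C[z_{j+1},\dots,z_l]$.

**Lemma 2.4.** *The left action of $\mathfrak n$ on $C_u$ is backward, and the right action of $\mathfrak n^-$ is forward.*

*Proof.* For $n\in N$ one has $n\,g_\alpha(z)=g_\alpha(z+c)\,n'$, where $c$ depends only on $n$, and $n'\in N$ depends polynomially on $(n,z)$. By induction, $n$ changes $z_j$ by a polynomial in $n,z_1,\dots,z_{j-1}$. The second claim follows in the same way from $g_\alpha(z)\,n=n'g_\alpha(z+c)$ with $n,n'\in N^-$. ∎

### 2.4. Coordinates on the fiber

Let $Y=Px_0$, $\widetilde P=M_\Delta(U\times U)$ and $H=(M_Q)_\Delta K$. By (2.4), $P_\Delta H=\widetilde P$, and $P_\Delta\cap H=Q_\Delta$. Hence $Y=\widetilde P/H$, so the action of $P$ on $Y$ extends to $\widetilde P$. As $H$ normalizes $\mathfrak l$, the map $y\mapsto\mathfrak l_y$ is $\widetilde P$-equivariant. For $y\in Y$, the algebra $\mathfrak k_y=\mathfrak l_y\cap(\mathfrak u\oplus\mathfrak u)$ stabilizes $y$ and satisfies (A2).

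Define $v\in W$ by
$$v\Phi^+=\Phi_M^+\ \sqcup\ -(\Phi_2\cap\Phi_U)\ \sqcup\ \Phi_{U_2}.$$
Then $N_v$ has roots $\Phi_U\setminus\Phi_{U_2}$. It contains $U\cap M_2$, is normalized by $M$, and maps isomorphically onto $U/(U\cap U_2)=\mathcal O^v$.

By (2.4), the fibers of $Y\to Z$ are orbits of $1\times U$. By (2.5), the stabilizer of $tx_0$ in $1\times U$ is $U\cap U_2$ for each $t\in T$. Therefore
$$N_v\times Z\to Y,\qquad(n,t)\mapsto(1,n)\cdot tx_0\tag{2.6}$$
is a bijective morphism of smooth varieties, hence an isomorphism. The group $M$ acts by conjugation on $N_v$ and by translation on $Z$. Let $A_2=\mathbb C[N_v]$, with the Bott-Samelson coordinates of $n\bar v\in C_v$. Write $t^\mu$ for the function given by a character $\mu$ of $Z$.

### 2.5. The charts

Let $W^P=\{w\in W:w\Phi_M^+\subset\Phi^+\}$. For $w\in W^P$, the set $X_w=wB^-P/Q$ is the preimage of a shifted big cell of $G/P$. These sets cover $X$, and $(u,y)\mapsto\bar wuy$ identifies $U^-\times Y$ with $X_w$.

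For $u\in U^-$, factor uniquely
$$\bar wu=a\,g_{\mathbf w}(z),\qquad a\in N^-\cap\bar wU^-\bar w^{-1}.$$
The $z_j$ are functions on $wB^-P/P\cong U^-$. They generate the algebra $A_1$ of functions that are left invariant under $U^-\cap\bar w^{-1}N^-\bar w$.

Let $w_0$ and $w_P$ be the longest elements of the Weyl groups of $G$ and $M$, and put $w'=w_0ww_P\in W^P$. Let $\dot w_0=t_0\bar w_0^{-1}$, where $t_0\in T$ satisfies $t_0^\alpha=-1$ for all $\alpha\in\Gamma$. Translation by $\dot w_0$ maps $wB^-P/P$ onto $w'B^-P/P$. On $U^-$, this map is conjugation by a representative of $w_P$. Pull back by it the functions $z_j$ defined for $w'$, and list them in **reverse** order. They generate the algebra $A_3$ of functions that are left invariant under $U^-\cap\bar w^{-1}N\bar w$.

Every element of $U^-$ factors uniquely through these two subgroups, in either order, say $u=a_-b_+=a_+b_-$. The pair $(b_+,b_-)$ can be prescribed arbitrarily and determines $u$, because $b_+b_-^{-1}=a_-^{-1}a_+$. Hence $\mathbb C[U^-]=A_1\otimes A_3$, and
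$$\mathbb C[X_w]=A_1\otimes A_2\otimes A_3\otimes\mathbb C[Z].$$

We identify $X_w$ with $X_e=U^-Y$ by translation by $\bar w$, and compute weights and vector fields on $X_e$. Let $z_1,\dots,z_k$ be the coordinates of $A_1,A_2,A_3$, in this order. Their weights $\chi_1,\dots,\chi_k$ are roots.

Define a homomorphism $\kappa:\mathbb Z\Phi\to X^*(Z)$ by $\kappa\alpha=\gamma\alpha-\alpha$ for $\alpha\in\Gamma\cap\Phi_1$, and $\kappa\alpha=0$ for the other simple roots. Since $P_1\supset B$, we have $\kappa\beta=\gamma\beta-\beta$ for all $\beta\in\Phi_1$. In particular, $\kappa$ vanishes on $\Phi_M$.

**Definition 2.5.** The coordinates on $X_w$ are
$$\tilde z_j=z_j\quad(z_j\in A_1\text{ or }A_2),\qquad \tilde z_j=t^{\kappa\chi_j}z_j\quad(z_j\in A_3),$$
followed by a basis $\tilde z_{k+1},\dots,\tilde z_{k+m}$ of the character group of $Z$. ◇

For $\beta\in\Phi_U$, let $E_{-\beta}^L$ be the left invariant vector field on $U^-$. Let $(E_\beta,0)$ and $(0,E_\beta)$ act on $Y$ through $\widetilde P$.

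**Lemma 2.6.** *Let $\beta\in\Phi_U$ and $\alpha\in\Phi_M^+$.*

1. *$E^L_{-\beta}$ and $E_{-\alpha}$ are forward derivations of $A_1$.*
2. *$E^L_{-\beta}$ and $E_{\alpha}$ are backward derivations of $A_3$.*
3. *On $A_2$, the derivations $(0,E_\beta)$ and $E_\alpha$ are backward, and $E_{-\alpha}$ is forward.*
4. *$(E_\beta,0)$ acts as zero if $\beta\notin\Phi_1$. Otherwise it acts as $t^{\kappa\beta}\delta_\beta$, where $\delta_\beta$ is a forward derivation of $A_2$ that shifts weights by $-\gamma\beta$.*

*The derivations in 3 and 4 kill $\mathbb C[Z]$.*

*Proof.* Since $\bar w(N^-\cap M)\bar w^{-1}\subset N^-$, both derivations in 1 come, up to sign, from the right action of $N^-$ on $C_w$. So Lemma 2.4 gives 1. Conjugating by $w_P$ and reversing the order gives 2.

We have $v^{-1}\Phi_M^+\subset\Phi^+$. So conjugation by $B\cap M$ on $N_v$ is its left action on $C_v$, and conjugation by $N^-\cap M$ comes from the right action of $N^-$. The group $1\times U$ also acts through the left action. This gives 3.

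For 4, use (2.5). The stabilizer of $tx_0$ contains $(E_\beta,0)$ if $\beta\notin\Phi_1$, and contains $(E_\beta,t^{\kappa\beta}\theta E_\beta)$ otherwise. The two copies of $U$ commute, so $-\delta_\beta$ is the left invariant vector field of $\theta E_\beta$ on $N_v$. It comes from the right action of $\bar v^{-1}N_v\bar v\subset N^-$ on $C_v$. ∎

## 3. Positivity of the coordinates

### 3.1. Two factorizations

Work with points of $G$ over the field $\mathbb C(G)$. For $u\in W$, let $\mathsf N^\pm_u$ be the set of products $x_{\pm\alpha_1}(c_1)\cdots x_{\pm\alpha_l}(c_l)$ along a reduced word of $u$, with all $c_i\in\operatorname{Pos}(G)$. Let $\mathsf T$ be the set of points of $T$ on which all characters take values in $\operatorname{Pos}(G)$. By the definition of $\operatorname{Pos}(G)$, the generic point of $G$ is
$$g=n_-n_+t,\qquad n_\pm\in\mathsf N^\pm_{w_0},\quad t\in\mathsf T.$$

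Lusztig's subtraction-free relations [L, §§1–2] show that $\mathsf N_u^\pm$ does not depend on the reduced word, that $\mathsf T$ normalizes it, and that
$$\mathsf N^+_u\,\mathsf N^-_{u'}\,\mathsf T=\mathsf N^-_{u'}\,\mathsf N^+_u\,\mathsf T.\tag{3.1}$$
We also use the $SL_2$ identity
$$x_{-\alpha}(c)=g_\alpha(1/c)\,\alpha^\vee(c)\,x_\alpha(1/c).\tag{3.2}$$
The next lemma is a semifield form of facts from [BZ, FS].

**Lemma 3.1.** *For $u\in W$,*
$$\mathsf N^+_{w_0}\bar uB=\mathsf N^+_{u^{-1}}\bar uB=\mathsf N^-_uB,\qquad \mathsf N^-_{w_0}\subset(N^-\cap\bar uN^-\bar u^{-1})\,\mathsf N^-_u .$$

*Proof.* Let $u=s_\alpha u'$ with $l(u)>l(u')$. Both $T$ and $x_\alpha(\cdot)$ fix $\bar u'B$. By (3.2), (3.1) and induction,
$$\mathsf N^+_{u^{-1}}\bar uB=\mathsf N^+_{u'^{-1}}\mathsf N^-_{s_\alpha}\bar u'B=\mathsf N^-_{s_\alpha}\mathsf N^+_{u'^{-1}}\bar u'B=\mathsf N^-_uB.$$
Multiplying by $\mathsf N^+_{w_0u}$ and using (3.1) gives the remaining equality. Hence $\mathsf N^+_{w_0}\subset\mathsf N^+_{u^{-1}}(N\cap\bar uN\bar u^{-1})$. Now apply the anti-automorphism that fixes $T$ and exchanges $x_\alpha(c)$ and $x_{-\alpha}(c)$. ∎

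### 3.2. Proof of Theorem D

Here $M=M_1=M_2$. So $\kappa=0$, the group $U\times1$ acts trivially on $Y$, and (2.6) is $(n,t)\mapsto ntx_0$. The parabolic subgroup $P'=\bar v^{-1}P_2\bar v$ is standard, and $w_Pv=vw_{P'}$ with lengths adding on both sides.

Apply Lemma 3.1 to $ww_P$ and to $v$. We get $n_-=an_1n_2$ and $n_+t\bar vB=n_3B$, where
$$a\in N^-\cap\bar wU^-\bar w^{-1},\quad n_1\in\mathsf N^-_w,\quad n_2\in\mathsf N^-_{w_P},\quad n_3\in\mathsf N^-_v .$$
Since $w_Pv=vw_{P'}$, we have $n_2n_3\in n_4P'$ for some $n_4\in\mathsf N_v^-$. Put $g'=a^{-1}g$. Then
$$g'P=n_1P,\qquad g'\bar vP'=n_1n_4P',$$
and the functions in $A_1$ and $A_2$ take the same values at $gx_0$ and $g'x_0$.

Apply (3.2) to the factors of $n_1n_4$ from left to right, each time moving the positive factors in $B$ to the right by (3.1). This gives
$$n_1=g_{\mathbf w}(z)\,b,\qquad b\,n_4=g_{\mathbf v}(z')\,b',$$
with $b,b'\in B$ and all entries of $z,z'$ in $\operatorname{Pos}(G)$. Thus $g'x_0=g_{\mathbf w}(z)\,nt'x_0$ for some $n\in N_v$ and $t'\in T$, and its $A_1$-coordinates are $z$. As $TQ\subset P_2$, we get $n\bar vP'=g_{\mathbf v}(z')P'$. Since $N_v\cap P_2$ is trivial, $n\bar v=g_{\mathbf v}(z')$. So the $A_2$-coordinates are $z'$.

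The argument for $A_1$ used only that $gB\in\mathsf N^-_{w_0}B$. Conjugation by $\dot w_0$ sends $x_\alpha(c)$ to $x_{w_0\alpha}(c)$. By Lemma 3.1,
$$\dot w_0\,\mathsf N^-_{w_0}B=\dot w_0\,\mathsf N^+_{w_0}\bar w_0B=\mathsf N^-_{w_0}B .$$
The same argument for $w'$ therefore shows that the $A_3$-coordinates are positive.

Finally, $t^\mu(gx_0)$ is the value of $\mu$ on the $T$-component of $\bar w^{-1}g\in N^-TN$. It is a Laurent monomial in generalized minors of $g$, and these lie in $\operatorname{Pos}(G)$ [FZ, Theorems 1.11 and 1.12]. ∎

## 4. Symmetric Poisson CGL extensions and their fixed loci

The following definition is equivalent to those in [GY] and [LY, §4.1].

**Definition 4.1.** A Poisson algebra $A=\mathbb C[z_1,\dots,z_l]$ is a *symmetric Poisson CGL extension* if the following hold for a skew-symmetric matrix $(\lambda_{ij})$ and a torus $\mathbb T'$ acting diagonally by Poisson automorphisms.

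- (C1) For $i<j$, one has $\{z_i,z_j\}-\lambda_{ij}z_iz_j\in\mathbb C[z_{i+1},\dots,z_{j-1}]$.
- (C2) For each $j$ there are $h_j,h_j'\in\operatorname{Lie}\mathbb T'$, neither of which kills $z_j$, with $h_jz_i=\lambda_{ji}z_i$ for $i<j$ and $h_j'z_i=\lambda_{ji}z_i$ for $i>j$.

A *homogeneous Poisson prime* is a prime $\mathbb T'$-weight vector $p$ with $\{p,A\}\subset pA$. A *localized* extension is obtained by inverting finitely many of these, possibly none.

Let a torus $\mathbb T$ act on a Poisson variety by Poisson automorphisms. A *$\mathbb T$-chart* is a $\mathbb T$-stable affine open set whose coordinate ring is a localized symmetric Poisson CGL extension, with the $z_j$ being $\mathbb T$-weight vectors. The variety is *$\mathbb T$-Poisson-Ore* if it is covered by $\mathbb T$-charts. ◇

The torus $\mathbb T'$ may depend on the chart. Replacing it by $\mathbb T\times\mathbb T'$, we may assume that it contains $\mathbb T$. We use two known results.

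**Theorem 4.2** ([ElL]; see [LY, §4.4]). *The cell $\mathcal O^u$ is a Poisson submanifold of $G/B$ for the projection of $\pi_{\rm st}$. Its Bott-Samelson coordinates, with weights $\chi_j$, satisfy (C1) with $\lambda_{ij}=-\langle\chi_i,\chi_j\rangle$ for $i<j$.*

**Theorem 4.3** ([GY, Corollary 5.10]; see [LY, §4.3]). *A homogeneous Poisson prime $p$ of a symmetric Poisson CGL extension satisfies $\{p,z_j\}\in\mathbb C\,pz_j$ for all $j$.*

The fixed locus of a torus of Poisson automorphisms has an induced Poisson bracket. It is computed by extending functions invariantly and restricting their bracket.

**Lemma 4.4.** *Let $\mathcal U$ be a $\mathbb T$-chart and $S\subset\mathbb T$ a subtorus with $\mathcal U^S\neq\emptyset$. If $\zeta$ is an invertible function on $\mathcal U^S$, then the induced bracket satisfies $\{\zeta,z_j\}\in\mathbb C\,\zeta z_j$ for every $S$-invariant coordinate $z_j$.*

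*Proof.* Write $\mathbb C[\mathcal U]=A[1/p]$, where $p$ is a product of homogeneous Poisson primes. Let $\bar A$ be obtained from $A$ by setting the non-invariant coordinates to zero. With the induced bracket, $\bar A$ inherits (C1) and (C2), and $\mathbb C[\mathcal U^S]=\bar A[1/\bar p]$.

The weight vector $p$ has $\bar p\ne0$, so it is $S$-invariant. Hence $\{\bar p,\bar A\}\subset\bar p\bar A$. By the Leibniz rule and the connectedness of $\mathbb T'$, the prime factors of $\bar p$ are homogeneous Poisson primes. Up to a scalar, $\zeta$ is a Laurent monomial in them. Now apply Theorem 4.3. ∎

## 5. The atlas is a Poisson-Ore atlas

### 5.1. Brackets between different factors

Fix $w\in W^P$ and put $\Psi=w^{-1}\Phi^+\supset\Phi_M^+$. Transported from $X_w$ to $X_e$, the bracket (1.1) becomes
$$\{f,g\}=\tau(f,g)-r_w(f,g),\qquad \tau=\sigma+\Omega,\quad r_w=\Omega_0+2\sum_{\beta\in\Psi}E_{-\beta}\otimes E_\beta .$$
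The tensor $\tau$ is $G$-invariant. By (1.2), if $(x_1,x_2)\in\mathfrak l_x$, $\xi=\frac12(x_1-x_2)$ and $\eta\in\mathfrak g_x^\perp$, then
$$\tau_x(\xi,\eta)=\langle x_1,\eta\rangle,\qquad\tau_x(\eta,\xi)=-\langle x_2,\eta\rangle.\tag{5.1}$$

Regard $\mathbb C[Y]$ as the algebra of $U^-$-invariant functions on $X_e$. If $\beta\in\Psi\cap\Phi_U$, then $E_{-\beta}$ kills $A_1$ and $\mathbb C[Y]$. If $\beta\in\Psi\cap(-\Phi_U)$, then $E_\beta$ kills $\mathbb C[Y]$ and $A_3$. Hence, for $f$ in $A_1$ or $\mathbb C[Y]$, and $g$ in $\mathbb C[Y]$ or $A_3$,
$$\{f,g\}=\tau(f,g)-\Omega_0(f,g)-2\sum_{\alpha\in\Phi_M^+}(E_{-\alpha}f)(E_\alpha g).\tag{5.2}$$
If $f,g$ have weights $\chi,\chi'$, then $\Omega_0(f,g)=\langle\chi,\chi'\rangle fg$.

**Lemma 5.1.** *For $F,F'\in\mathbb C[U^-]$ and $g\in\mathbb C[Y]$, one has $\tau(F,F')=0$ and*
$$\tau(F,g)=2\sum_{\beta\in\Phi_U}(E^L_{-\beta}F)\,\big((0,E_\beta)g\big),\qquad \tau(g,F)=2\sum_{\beta\in\Phi_U}\big((E_\beta,0)g\big)\,(E^L_{-\beta}F).$$

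*Proof.* By $U^-$-invariance it suffices to work at a point $y\in Y$. There $\xi=\nabla F=\sum_\beta(E^L_{-\beta}F)E_\beta$ lies in $\mathfrak u$. By (A2), choose $(x_1,x_2)\in\mathfrak k_y$ with $x_1-x_2=2\xi$. Modulo $\mathfrak k_y$, we have $(x_1,x_1)\equiv(0,2\xi)$ and $(x_2,x_2)\equiv(-2\xi,0)$. The three formulas follow from (5.1) and $\langle\mathfrak u,\mathfrak u\rangle=0$. ∎

### 5.2. Brackets within each factor

**Lemma 5.2.** *$A_1$ and $A_3$ are Poisson subalgebras. Each satisfies (C1) with $\lambda_{ij}=-\langle\chi_i,\chi_j\rangle$ for $i<j$.*

*Proof.* By Lemma 5.1, the bracket on $\mathbb C[U^-]$ is that of the projection of $\pi_{\rm st}$ to $wB^-P/P$. Let $R_w$ be the operator $R$ for the positive system $\Psi$. Let $\mathfrak a$ be the span of the $E_{-\beta}$ with $\beta\in\Psi\cap\Phi_U$, so that $A_1$ consists of the $\mathfrak a$-invariants in $\mathbb C[U^-]$.

Let $F,F'\in A_1$ have gradients $\xi,\eta$, and let $b\in\mathfrak a$. Differentiating $r_w$ along $b$ gives
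$$b\{F,F'\}=\pm\tfrac12\big\langle b,\ [(R_w+1)\xi,(R_w+1)\eta]-[(R_w-1)\xi,(R_w-1)\eta]\big\rangle.$$
Since $\xi,\eta\perp\mathfrak a$, the first commutator lies in $\mathfrak m+\mathfrak u^-$. The second lies in $\sum_{\beta\in\Psi}\mathfrak g_{-\beta}$. Both are orthogonal to $b$, so $A_1$ is a Poisson subalgebra.

Restriction to the Poisson submanifold $BwP/P\cong\mathcal O^w$ identifies $A_1$ with $\mathbb C[\mathcal O^w]$, and Theorem 4.2 applies. Translation by $\dot w_0$ is anti-Poisson on $G/P$, because $\operatorname{Ad}_{\dot w_0}\Lambda=-\Lambda$, and it acts on weights by an isometry. Reversing the order of the coordinates restores the sign, which proves the claim for $A_3$. ∎

**Lemma 5.3.** *$A_2$ is a Poisson subalgebra, with the bracket of $\mathcal O^v$. For $f\in A_2$ of weight $\chi$ and characters $\mu,\nu$ of $Z$,*
$$\{f,t^\mu\}=-\langle\chi,\mu\rangle ft^\mu,\qquad\{t^\mu,t^\nu\}=\varpi(\mu,\nu)\,t^{\mu+\nu},$$
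*where $\varpi$ is a skew-symmetric bilinear form.*

*Proof.* For $f,g\in\mathbb C[Y]$, every term of (5.2) is $U^-$-invariant. So we work at $y=(1,n)\cdot tx_0$. Superscripts denote components in the root decomposition.

Say that $\ell=(x_1,x_2)\in\mathfrak l_y$ *represents* $f$ if $\langle\!\langle\ell,\mathbf b\rangle\!\rangle=(\mathbf bf)(y)$ for all $\mathbf b\in\operatorname{Lie}\widetilde P$. Both sides vanish on $\mathfrak k_y$, so by (A2) it suffices to check this on $\mathfrak m_\Delta$ and on $0\oplus\mathfrak u$. We claim that in this case
$$\tau(f,g)=(x_1^{\mathfrak u},x_2^{\mathfrak u})\,g+x_1^{\mathfrak m}\,g\qquad\text{at }y.\tag{5.3}$$
The right side does not change if we add an element of $\mathfrak k_y$ to $\ell$. So by (A2) we may assume $x_1^{\mathfrak u}=x_2^{\mathfrak u}$. Then $\frac12(x_1-x_2)$ pairs with $\mathfrak p$ as $\nabla f$ does and is orthogonal to $\mathfrak u^-$, so it equals $\nabla f$. Now (5.3) follows from (5.1), since $\mathfrak u^-$ kills $g$.

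Let $f\in A_2$, viewed as a function on $U/(U\cap U_2)$. Define $\varphi\in\mathfrak u^-$ by $\langle\varphi,b\rangle=\frac d{d\varepsilon}\big|_0f(ne^{\varepsilon b})$ for $b\in\mathfrak u$, and put $\psi=\operatorname{Ad}_n\varphi$. Then $\varphi$ is a combination of the $E_{-\beta}$ with $\beta\in\Phi_U\setminus\Phi_{U_2}$, so $\varphi\in\mathfrak p_2\cap\operatorname{Ad}_{\bar v}\mathfrak n$. By (2.5) there is $\varphi_1\in\mathfrak u^-$ with $(\varphi_1,\varphi)\in\mathfrak l_{tx_0}$. Hence $(\varphi_1,\psi)\in\mathfrak l_y$.

For $b\in\mathfrak u$ we have $(0,b)f=\langle\psi,b\rangle$. For $b\in\mathfrak m$ we have $bf=\langle\varphi,\operatorname{Ad}_n^{-1}b-b\rangle=\langle\psi,b\rangle$. So $-2(\varphi_1,\psi)$ represents $f$, and (5.2) and (5.3) give
$$\{f,g\}=-(0,2\psi^{\mathfrak u})\,g-(2\psi^{\mathfrak n\cap\mathfrak m}+\psi^{\mathfrak h})\,g.\tag{5.4}$$

For $g\in A_2$, the right side is the derivative of $g$ along the left action of $-(2\psi^{\mathfrak n}+\psi^{\mathfrak h})=-r(\psi,\cdot)$ on $\mathcal O^v$. On the other hand, $\psi$ is a covector on $G/B$ at $n\bar vB$ extending $df$, and the projection of $\pi_{\rm st}$ to $G/B$ is given by $-r$. This proves the first assertion. Taking $g=t^\mu$ in (5.4) and using $\psi^{\mathfrak h}=f\chi$ proves the second.

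Finally, $\mu$ vanishes on $\mathfrak h\cap\mathfrak q$ and $\mathfrak l_0$ is Lagrangian. So there is $a_\mu\in\mathfrak h$, unique modulo $\mathfrak h\cap\mathfrak q$, with $(a_\mu+\mu,a_\mu-\mu)\in\mathfrak l_0$. The element $t^\mu\operatorname{Ad}_{(1,n)}(a_\mu+\mu,a_\mu-\mu)$ represents $t^\mu$. By (5.2) and (5.3), the last formula holds with $\varpi(\mu,\nu)=\nu(a_\mu)$. ∎

### 5.3. Proof of Theorem A

**Condition (C1).** Combine (5.2) with Lemmas 2.6, 5.1, 5.2 and 5.3. For $i<j\le k$ we get
$$\{z_i,z_j\}=-\langle\chi_i,\chi_j\rangle z_iz_j+f_{ij},\qquad f_{ij}\in\mathbb C[Z][z_{i+1},\dots,z_{j-1}].\tag{5.5}$$
Indeed, when $z_i$ and $z_j$ lie in different factors, each term of $f_{ij}$ is a forward derivative of $z_i$ times a backward derivative of $z_j$. We also get
$$\{z_j,t^\mu\}=\mp\langle\chi_j,\mu\rangle z_jt^\mu,\tag{5.6}$$
with the minus sign for $A_1,A_2$ and the plus sign for $A_3$.

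The only terms of the $f_{ij}$ that involve $Z$ are
$$2\,t^{\kappa\beta}(\delta_\beta z_i)(E^L_{-\beta}z_j),\qquad z_i\in A_2,\quad z_j\in A_3,\quad\beta\in\Phi_1\cap\Phi_U.\tag{5.7}$$
Here $E^L_{-\beta}z_j\in A_3$ has weight $\chi_j+\beta$. After multiplication by $t^{\kappa\chi_j}$, the character in (5.7) is exactly the one needed to rewrite this polynomial in the variables $\tilde z$. The other terms rescale correctly because they are $T$-homogeneous and $\kappa$ vanishes on $\Phi_M$.

So $A=\mathbb C[\tilde z_1,\dots,\tilde z_{k+m}]$ satisfies (C1), for a matrix $(\lambda_{ij})$ read off from (5.5), (5.6) and $\varpi$. The remainders are obtained from the $f_{ij}$ by setting $t=1$ and $z=\tilde z$. The last $m$ variables occur in no remainder and have log-canonical brackets with all the variables.

**Condition (C2).** Let $\mathbb T'$ be the identity component of the group of all diagonal Poisson automorphisms of $A$. Its Lie algebra consists of all diagonal Poisson derivations. These include:

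- (a) the derivations given by the action of $\mathfrak h$;
- (b) $L_\mu=t^{-\mu}\{t^\mu,\cdot\}$, for characters $\mu$ of $Z$;
- (c) all diagonal derivations that kill $\tilde z_1,\dots,\tilde z_k$;
- (d) for each $a'\in\mathfrak h$, a derivation $\partial_{a'}$ acting on $\tilde z_j$ by $\chi_j(a')$ whenever $z_j\in A_3$.

For (d), choose $a\in\mathfrak h$ with $(\gamma\beta)(a)=\beta(a')$ for all $\beta\in\Phi_1$. Let $\partial_{a'}$ act on $A_1\otimes A_2$ as $a$ does, and let it kill the last $m$ variables. The terms coming from (5.7) are then homogeneous of the required degree. So are the terms $(E_{-\alpha}z_i)(E_\alpha z_j)$, since $\gamma$ fixes $\Phi_M$. All remaining terms lie in $A_1\otimes A_2$ or come from $A_3$ alone, and are $T$-homogeneous. Thus $\partial_{a'}$ is a Poisson derivation.

By (c), the eigenvalues of $h_j$ and $h_j'$ on the last $m$ variables can be prescribed freely. Up to this adjustment, we choose them as follows.

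If $\tilde z_j=t^\mu$, take $h_j=h_j'=L_\mu$.

If $z_j$ lies in $A_1$ or $A_2$, take $h_j=\chi_j$ and $h_j'=-\chi_j$ in $\mathfrak h$. By (5.5) and (5.6) they have the required eigenvalues on the other variables. They act on $\tilde z_j$ by $\pm\langle\chi_j,\chi_j\rangle\neq0$.

If $z_j\in A_3$, take $h_j=\chi_j+L_{\kappa\chi_j}$. By (5.5) and (5.6), it acts on $\tilde z_i$ by $\lambda_{ji}$ for $i<j$. It acts on $\tilde z_j$ by
$$\langle\chi_j,\chi_j+\kappa\chi_j\rangle-\langle\kappa\chi_j,\chi_j\rangle=\langle\chi_j,\chi_j\rangle\ne0.$$
For $j<i\le k$ we have $\lambda_{ji}=\phi(\chi_i)$, where $\phi$ is the linear form
$$\phi(\chi)=-\langle\chi_j,\chi\rangle+\langle\chi_j,\kappa\chi\rangle-\langle\kappa\chi_j,\chi\rangle+\varpi(\kappa\chi_j,\kappa\chi).$$
Take $h_j'=\partial_{a'}$, where $\chi(a')=\phi(\chi)$ for all $\chi$. It acts on $\tilde z_j$ by $\phi(\chi_j)=-\langle\chi_j,\chi_j\rangle\neq0$.

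Thus $A$ is a symmetric Poisson CGL extension. The ring $\mathbb C[X_w]$ is its localization at the homogeneous Poisson primes $\tilde z_{k+1},\dots,\tilde z_{k+m}$, and all the coordinates are $T$-weight vectors. This proves Theorem A. ∎

## 6. Homogeneous spaces without a Poisson-Ore atlas

### 6.1. Proof of Theorem B

Suppose that (L) holds, and use the normal form from Lemma 2.3. Then $T_\Delta$ normalizes $H$. By (2.6), right translations by $T$ act on $X_w=U^-\times N_v\times Z$ by translating the factor $Z$. So the charts of Theorem A are $(T\times T)$-charts.

Now suppose that (L) fails. Choose a positive root $\alpha\in\mathbb Q\Phi_Q^{\rm red}\setminus\Phi_Q^{\rm red}$. Then $\alpha^\vee(\mathbb C^\times)\subset Q$. Since $\Phi_1$ is a Levi subsystem containing $\Phi_Q^{\rm red}$, Lemma 2.3 gives
$$\alpha\in\Phi_1,\qquad s^\alpha\ne1,\qquad\pm\alpha\notin\Phi_Q .$$
Assume that a $(T\times T)$-chart $\mathcal U$ contains $x_0$. We derive a contradiction.

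*Step 1: fixed loci.* Let $T_\Delta$ act on $X$ by $gQ\mapsto tgt^{-1}Q$. Let $S=(\ker\alpha)^\circ$ and $L=Z_G(S)=T\cdot SL_2$, where $SL_2$ is the subgroup attached to $\alpha$. At a fixed point $x$ of a subtorus of $T_\Delta$, that subtorus acts on $T_xX=\mathfrak g/\mathfrak g_x$ through the adjoint action. Hence the components of $X^{T_\Delta}$ are $T$-orbits, and those of $X^{S_\Delta}$ are $L$-orbits.

Put $X_\alpha=Lx_0$. Fixed loci in $\mathcal U$ are open subsets of coordinate subspaces, so they are connected. Therefore
$$\mathcal U^{T_\Delta}\subset Tx_0,\qquad\mathcal U^{S_\Delta}=\mathcal U\cap X_\alpha.$$
The group $L\cap QT$ is the centralizer of a torus in a connected group, so it is connected, and hence equals $T$. Thus $\bar s_\alpha x_0\notin Tx_0$, where $\bar s_\alpha\in SL_2$ represents the reflection in $\alpha$. This point is $T_\Delta$-fixed, because $\alpha^\vee(\mathbb C^\times)\subset Q$. So $\bar s_\alpha x_0\notin\mathcal U$.

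*Step 2: an invertible function.* The variety $X_\alpha$ maps onto $L/T$, the quotient of $SL_2$ by its diagonal torus. Let $\zeta$ be the pullback to $X_\alpha$ of the function $g_{11}g_{22}$. We claim that $\zeta$ is invertible on $\mathcal U\cap X_\alpha$.

As $\mathcal U$ is affine, its complement has pure codimension one. The ring $\mathbb C[G]$ is factorial and has only constant units. So the preimage of this complement in $G$ is the zero set of a function $f$ that is semi-invariant under $T$ on the left and under $QT$ on the right.

Since $f(e)\ne0$, the two characters agree on $T$. A character of $QT$ is orthogonal to $\Phi_Q^{\rm red}$, and hence to $\alpha$. So $f|_{SL_2}$ is bi-invariant under the diagonal torus, and is therefore a polynomial in $g_{11}g_{22}$. It vanishes at $\bar s_\alpha$ by Step 1, so it is divisible by $g_{11}g_{22}$. This proves the claim.

*Step 3: its Hamiltonian vector field.* As $(E_\alpha,s^\alpha E_\alpha)\in\mathfrak l$, formula (1.2) shows that the coefficient of $E_{-\alpha}\wedge E_\alpha$ in $\sigma_{x_0}$ is
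$$c_\alpha=\frac{1+s^\alpha}{1-s^\alpha}\ne\pm1.\tag{6.1}$$
Since $\sigma_{x_0}$ is $T$-invariant, the induced bivector on $X_\alpha$ is
$$c_\alpha(E_{-\alpha}\wedge E_\alpha)^L-(E_{-\alpha}\wedge E_\alpha)^R$$
plus a left invariant term from $\wedge^2\mathfrak h$, which kills $d\zeta$. So the Hamiltonian vector field of $\zeta$ is tangent to the $SL_2$-orbits.

Each such orbit is $SL_2$ modulo its diagonal torus, and $\zeta$ and $\zeta'=g_{11}g_{12}$ are generically coordinates on it. With $e_{ij}$ the matrix units, one computes
$$(e_{21}\wedge e_{12})^L(d\zeta,d\zeta')=\zeta',\qquad(e_{21}\wedge e_{12})^R(d\zeta,d\zeta')=(2\zeta-1)\zeta'.$$
The left action of the coroot $h_\alpha$ kills $\zeta$ and multiplies $\zeta'$ by $2$. Hence, on $X_\alpha$,
$$\{\zeta,\cdot\}=\tfrac14\langle\alpha,\alpha\rangle\,(c_\alpha+1-2\zeta)\,h_\alpha .$$

Some coordinate $z$ on $\mathcal U\cap X_\alpha$ has a nonzero $h_\alpha$-eigenvalue. Then $\{\zeta,z\}$ is a nonzero multiple of $(c_\alpha+1-2\zeta)z$. By Step 2 and Lemma 4.4, it is also a multiple of $\zeta z$. This forces $c_\alpha=-1$, contradicting (6.1).

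If $Q\supset T$, right translations by $T$ are trivial, which gives the last assertion of the theorem. ∎

### 6.2. Proof of Theorem C

Take $x_0=s\in T$. Its centralizer is connected [St, Theorem 8.1]. By Theorem B, it suffices to show that every chart $\mathcal U$ for the trivial torus is a $T$-chart. Write $\mathbb C[\mathcal U]$ as a localization of $A=\mathbb C[z_1,\dots,z_l]$.

As in (6.1), $\pi(x_0)=\sum(c_\beta-1)E_{-\beta}\wedge E_\beta$, summed over the positive roots with $s^\beta\neq1$. This bivector is nondegenerate, so the Pfaffian of the matrix $(\{z_i,z_j\})$ is nonzero. Every prime $p$ with $\{p,A\}\subset pA$ divides the Pfaffian, because $dp$ lies in the kernel of $\pi$ along $p=0$. A connected group of diagonal Poisson automorphisms rescales the Pfaffian, and therefore rescales each such $p$. In particular, all such primes are homogeneous.

Let $D$ be the principal minor of a fundamental weight $\omega$. It does not vanish at $s$. Its gradients $\nabla^L,\nabla^R$ for the left and right invariant vector fields on $G$ satisfy
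$$\nabla^R=\operatorname{Ad}_x\nabla^L,\qquad\nabla^L\in D\omega+\mathfrak n,\qquad\nabla^R\in D\omega+\mathfrak n^- .$$
The gradient for conjugation is $\nabla^R-\nabla^L$, and $-2(\nabla^L,\nabla^R)\in\mathfrak l_x$. By (1.1) and (1.2),
$$\{D,\cdot\}=-(1+R)\nabla^R-(1-R)\nabla^L=-2D\,\omega .$$

It follows that $D$ is, up to a scalar, a Laurent monomial in homogeneous Poisson primes of $A$. By Theorem 4.3, $\omega\in\mathfrak h$ acts diagonally on the $z_j$. Its linear flow is Poisson, so it rescales the inverted primes and preserves $\mathcal U$. The fundamental weights span $\mathfrak h$, so $\mathcal U$ is a $T$-chart. ∎

**Example 6.1.** Let $G=Sp_4=\mathrm{Spin}_5$, and let $s$ be a noncentral involution. Then $Z_G(s)=SL_2\times SL_2$ is not a Levi subgroup. The class of $s$ is the complex $4$-sphere in $\mathbb C^5$. By Theorem C, it has no Poisson-Ore atlas.

Here $\sigma=0$ by (6.1). Let $v_+$ and $v_-$ be highest and lowest weight vectors of $\mathbb C^5$, scaled so that $v_++v_-$ lies on the sphere. Then
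$$\pi(v_++v_-)=-\sum_{\beta\in\Phi^+}E_{-\beta}v_+\wedge E_\beta v_-=0,$$
since the terms of the two long roots cancel and those of the short roots vanish. So the sphere is the quotient of $(G,\pi_{\rm st})$ by a connected coisotropic subgroup. Case 2 of Theorem A therefore does not extend to all connected coisotropic subgroups. ◇
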